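\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\LB{{\underline m}}
\def\UB{{\overline m}}
\def\alg{{\tt FactorRepair}}
\def\algstar{{\tt FactorRepair*}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\strata{{\mathcal S}}
\def\T{{\mathcal T}}

\title{Uniform generation of $d$-factors of a dense graph\\ with a single switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n$ be an $n$-vertex graph whose complement has maximum degree $\Delta$.
Gao and Greenhill showed that if $H_n$ is regular and $d^2+\Delta^2=o(n)$ then a
$d$-factor of $H_n$ can be sampled exactly uniformly in low-degree polynomial
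time. Their sampler uses nine types of switching, and it begins by calling the
Gao--Wormald generator of regular graphs.

We give a short, self-contained proof of this result, by means of a sampler
which uses one switching and starts directly from a random pairing. It needs
only $d^2+\Delta^2=O(n)$, and has the smaller expected runtime
$O(d(d+\Delta)^2n)$. The same argument gives the other two theorems of Gao and
Greenhill, on irregular hosts and on approximate sampling. The case $\Delta=0$
is a new proof of the theorem of Gao and Wormald.
\end{abstract}

\section{Introduction}

The classical way to generate a uniformly random $d$-regular graph on $n$
vertices is to sample from the pairing model~\cite{B} until the result is
simple. This takes polynomial time only for very small $d$. McKay and
Wormald~\cite{MW} reached $d=O(n^{1/3})$ by removing loops and double edges with
switchings, and correcting the resulting bias by rejection. Gao and
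Wormald~\cite{GW} extended the range to $d=o(\sqrt n)$, with expected runtime
$O(d^3n)$. Their algorithm REG has additional switchings which boost the
probability of under-represented states. Arman, Gao and Wormald~\cite{AGW} then
reduced the runtime to $O(dn+d^4)$ by a technique called incremental relaxation.

Markov chains cover many more degree sequences, with much larger bounds on the
runtime. Jerrum and Sinclair~\cite{JS} gave an approximate sampler for all $d$,
and G\"obel et al.~\cite{GLMP} showed how to obtain exact samplers from rapidly
mixing chains. A recent preprint~\cite{OAI} gives an exact sampler with
polynomial expected runtime for every graphical degree sequence.

Now let $H_n$ be a \emph{host graph} on $[n]=\{1,\ldots,n\}$, and suppose that
we wish to sample a \emph{$d$-factor} (spanning $d$-regular subgraph) of $H_n$.
Write $\Delta$ for the maximum degree of the complement $\overline{H_n}$, and
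$\Delta-\sigma$ for its minimum degree. Thus $\sigma=0$ when the host is
regular. Gao~\cite{G} gave an exact sampler for constant $d$ and sparse
$\overline{H_n}$. Kryven, Versendaal and de Vries~\cite{KVV} recently gave a
sequential sampler which is asymptotically uniform when
$d(d+\Delta)=O(\sqrt{dn}/\log^2 n)$.

The main result of Gao and Greenhill~\cite{GG} is an exact sampler for regular
hosts with $d^2+\Delta^2=o(n)$. It calls REG, and then removes the forbidden
edges using nine types of switching, divided into seven classes. The
probabilities of the types are found by solving a system of recurrences. We know
of no other proof of this result.

Our purpose is to obtain the same guarantees by a much simpler argument, for a
new algorithm which we call \alg. The proof relies on no earlier result on
generating or counting graphs. Throughout, $d\geq1$ and $\Delta\geq0$ may depend
on $n$, and $n\to\infty$ with $dn$ even.

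\begin{theorem}\label{thm:main}
If $H_n$ has a $d$-factor then \alg\ outputs a uniformly random $d$-factor of
$H_n$. If
\[ d^2+\Delta^2+(d+\Delta)d\sigma=O(n) \]
then $H_n$ has a $d$-factor for all large $n$, and the expected runtime is
$O(d(d+\Delta)^2n)$.
\end{theorem}

Parts (a) and (b) of the next statement are the guarantees of Theorems~1.2
and~1.1 of~\cite{GG}, respectively.

\begin{corollary}\label{cor:GG}
Let $\Delta\geq 1$.
\begin{enumerate}
\item[\rm(a)] If $H_n$ is $(n-\Delta-1)$-regular and $d^2+\Delta^2=o(n)$ then a
uniformly random $d$-factor of $H_n$ can be generated in a time which is
$O((d+\Delta)^4n+d^3n\log n)$ with probability $1-o(1)$, and whose expectation is
\[ O\Big((d+\Delta)^4(n+\Delta^3)+(d+\Delta)^8d^2\Delta^2/n
   +(d+\Delta)^{10}d^2\Delta^3/n^2\Big). \]
\item[\rm(b)] For any $H_n$ with $(d+\Delta)d\Delta=o(n)$, a uniformly random
$d$-factor can be generated in expected time $O((d+\Delta)^3n)$.
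\end{enumerate}
\end{corollary}

Leaving out two kinds of rejection gives a faster algorithm, \algstar. The case
$\sigma=0$ of the following theorem corresponds to~\cite[Theorem~1.3]{GG}.

\begin{theorem}\label{thm:approx}
If $d^2+\Delta^2+(d+\Delta)d\sigma=o(n)$ then \algstar\ outputs a $d$-factor of
$H_n$ in expected time $O(dn)$, and the total variation distance between its
output distribution and the uniform distribution is $o(1)$.
\end{theorem}

As in~\cite{survey}, we charge unit time for arithmetic on integers with
$O(\log n)$ bits, and for drawing such an integer uniformly from a given range.
For the exact sampler, $\overline{H_n}$ is given by adjacency lists. Time
$O(dn)$ may be too short to read these lists, so in Theorem~\ref{thm:approx} we
assume instead that adjacency in $H_n$ can be tested in unit time.

\medskip
\noindent{\em Remark:} With $H_n=K_n$, Theorem~\ref{thm:main} generates
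$d$-regular graphs uniformly in expected time $O(d^3n)$ for $d=O(\sqrt n)$. Gao
and Wormald~\cite{GW} proved this bound for $d=o(\sqrt n)$, and suggested that
it should extend to $d=O(\sqrt n)$.
\medskip

Several of our ingredients are borrowed. The switching is the 3-edge-switching
of~\cite{GG}, where the idea of letting two of its vertices coincide is credited
to McKay. Forward and backward rejection come from~\cite{MW}, and our backward
rejection is an instance of incremental relaxation~\cite{AGW}. Switching on one
specified edge, with other edges prescribed or forbidden, is a standard way to
estimate subgraph probabilities~\cite{GO,LMT,M}. Finally, the first phase of the
power-law sampler in~\cite{GW2} also fixes the positions of multiple edges,
treats them in turn, and sometimes leaves a single edge in place of one.

Section~\ref{sec:frame} describes the framework and the starting distribution.
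In Section~\ref{sec:exact} we define \alg, prove uniformity and bound the
probability of rejection. The proofs of the results above are completed in
Section~\ref{sec:time}.

\section{The framework}\label{sec:frame}

Call the edges of $\overline{H_n}$ \emph{red}. Give each vertex $d$ points and
choose a uniformly random perfect matching, or \emph{pairing}, of the $dn$
points. This defines a $d$-regular multigraph on $[n]$, where a loop adds two to
the degree. An edge of this multigraph is \emph{bad} if it is a loop, is red, or
is parallel to another edge. Let $R_0$ be the multigraph of bad edges, and let
$G_0$ be the graph formed by the other edges.

For a multigraph $R$ on $[n]$, let the \emph{stratum} $\strata_R$ be the set of
spanning subgraphs $G$ of $H_n$ such that $G+R$ is $d$-regular and no two
vertices are adjacent in both $G$ and $R$. In particular, $\strata_\emptyset$ is
the set of $d$-factors of $H_n$. Starting from $(G,R)=(G_0,R_0)$, the algorithm
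will delete the edges of $R$ one at a time, while keeping $G$ uniformly
distributed on $\strata_R$.

A stratum in~\cite{GG} records only the number of unwanted edges. The numbers of
available switchings then depend on how those edges are arranged, and the extra
types and classes compensate for this. Our strata record the whole arrangement,
so no such compensation is needed.

\begin{lemma}\label{lem:start}
Conditional on $R_0=R$, the graph $G_0$ is uniform on $\strata_R$.
\end{lemma}

\begin{proof}
If $R$ is a possible value of $R_0$, then the $d$-regular multigraphs whose bad
edges form $R$ are exactly the multigraphs $G+R$ with $G\in\strata_R$. A
$d$-regular multigraph with edge multiplicities $m_{xy}$, and with $\ell$ loops
in all, arises from $(d!)^n/(2^{\ell}\prod_{x\leq y}m_{xy}!)$ pairings. For
$G+R$, this number does not depend on $G$.
\end{proof}

Define
\[ D=d+\Delta+2,\qquad L=dD,\qquad X=\sum_{z\in[n]}\deg_{R_0}(z)^2. \]
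Note that $2|E(R_0)|\leq X$.

\begin{lemma}\label{lem:moment}
If $L=O(n)$ then $\ex X=O(L)$. The expected number of loops in $R_0$ is at most
$d$.
\end{lemma}

\begin{proof}
Fix a vertex $z$. Repeatedly take a point of $z$ whose partner is not yet known,
and reveal that partner. Call this a \emph{collision} if the partner belongs to
$z$, to a red neighbour of $z$, or to a vertex containing an earlier partner.
The partner is uniform among at least $dn-2d$ points, of which at most $dD$ give
a collision. So each of the at most $d$ steps is a collision with conditional
probability at most $p=D/(n-2)$. Hence the number $Y$ of collisions satisfies
$\ex Y^2\leq dp+d^2p^2$.

Each loop or red edge at $z$ gives a collision. Any other edge at $z$ of
multiplicity $j\geq2$ gives $j-1\geq j/2$ collisions. Thus
$\deg_{R_0}(z)\leq2Y$, and $\ex X\leq4n(dp+d^2p^2)=O(L)$. The expected number of
loops is $n\binom d2/(dn-1)\leq d$.
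\end{proof}

\section{The exactly uniform sampler: \alg}\label{sec:exact}

\subsection{The switching}\label{sec:switch}

Fix a multigraph $R$ with maximum degree $k$, where $1\leq k\leq d$. Let $u$ be
the least vertex of degree $k$, and let $v$ be its least neighbour in $R$
(possibly $v=u$). Let $R'$ be obtained from $R$ by deleting one copy of $uv$,
and put
\[ \T=\{G'\in\strata_{R'}: uv\notin E(G')\}. \]
Say that $uv$ is \emph{usable} if it is an edge of $H_n$ and has multiplicity
one in $R$. Directly from the definitions,
\begin{equation}\label{eq:split}
\strata_{R'}\setminus\T=
\begin{cases}
\{G+uv: G\in\strata_R\} & \text{if $uv$ is usable,}\\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}

For $G\in\strata_R\cup\T$, a pair $xy$ is \emph{free} in $G$ if it is an edge of
$H_n$ which lies in neither $G$ nor $R$. Otherwise it is \emph{blocked}. In
particular, $uv$ and all pairs $xx$ are blocked.

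Consider tuples of vertices $(x,x',y',y)$, where we require $x\neq y$ if $u=v$.
No other distinctness condition is imposed. Such a tuple is
\begin{itemize}
\item a \emph{switching} of $G\in\strata_R$ if $xx'$, $y'y$ are edges of $G$ and
$ux$, $x'y'$, $yv$ are free in $G$;
\item an \emph{inverse switching} of $G'\in\T$ if $ux$, $x'y'$, $yv$ are edges
of $G'$ and $xx'$, $y'y$ are free in $G'$.
\end{itemize}
In either case we \emph{apply} the tuple by deleting the listed edges and
inserting the listed free pairs, as in Figure~\ref{fig:switch}.

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[very thick] (-0.5,0.866)--(0,0) (1,0)--(1.5,0.866);
\draw[very thick,dashed] (0,1.732)--(-0.5,0.866) (0,0)--(1,0) (1.5,0.866)--(1,1.732);
\foreach \a/\b in {0/0,1/0,1.5/0.866,1/1.732,0/1.732,-0.5/0.866}
  \fill (\a,\b) circle (0.09);
\node[above] at (0,1.82) {$u$}; \node[above] at (1,1.82) {$v$};
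\node[left] at (-0.6,0.866) {$x$}; \node[right] at (1.6,0.866) {$y$};
\node[below] at (0,-0.1) {$x'$}; \node[below] at (1,-0.1) {$y'$};
\node[left] at (-1,0.1) {$G\in\strata_R$};
\draw[->,line width=0.8mm] (2.7,0.866)--(3.7,0.866);
\begin{scope}[shift={(5.4,0)}]
\draw[very thick,dashed] (-0.5,0.866)--(0,0) (1,0)--(1.5,0.866);
\draw[very thick] (0,1.732)--(-0.5,0.866) (0,0)--(1,0) (1.5,0.866)--(1,1.732);
\foreach \a/\b in {0/0,1/0,1.5/0.866,1/1.732,0/1.732,-0.5/0.866}
  \fill (\a,\b) circle (0.09);
\node[above] at (0,1.82) {$u$}; \node[above] at (1,1.82) {$v$};
\node[left] at (-0.6,0.866) {$x$}; \node[right] at (1.6,0.866) {$y$};
\node[below] at (0,-0.1) {$x'$}; \node[below] at (1,-0.1) {$y'$};
\node[right] at (2,0.1) {$G'\in\T$};
\end{scope}
\end{tikzpicture}
\caption{The switching. Solid lines are edges and dashed lines are free pairs.}
\label{fig:switch}
\end{center}
\end{figure}

\begin{lemma}\label{lem:bij}
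Applying a switching of $G\in\strata_R$ gives a graph $G'\in\T$. Keeping the
tuple fixed, this is a bijection between graphs in $\strata_R$ with a chosen
switching and graphs in $\T$ with a chosen inverse switching.
\end{lemma}

\begin{proof}
In both directions, the walk $u,x,x',y',y,v$ alternates between edges and free
pairs. An edge is never free, so any three consecutive vertices of the walk are
distinct. Hence, of its five pairs, only $ux$ and $yv$ could coincide. That
would need either $u=v$ and $x=y$, which is excluded, or $x=v$, which is
impossible because $uv$ is neither an edge nor free.

So the five pairs are distinct edges of $H_n$ outside $R$. Exchanging their
roles changes degrees only at the ends of the walk, by one for each end. Thus
switchings lead from $\strata_R$ to $\T$, inverse switchings lead from $\T$ to
$\strata_R$, and each undoes the other.
\end{proof}

\subsection{Counting switchings and inverse switchings}

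An \emph{arc} is an edge with an orientation. Define
\[ M=dn-2|E(R)|,\qquad \eta=3kD+d\sigma. \]
Graphs in $\strata_R$ have $M$ arcs, and graphs in $\T$ have $M+2$.

\begin{lemma}\label{lem:blocked}
Let $G\in\strata_R\cup\T$ and $z\in[n]$. There are at most $D$ vertices $w$ such
that $zw$ is blocked. The number of arcs of $G$ which start at such a vertex is
between $L-\eta$ and $L$, as is the number which end at one.
\end{lemma}

\begin{proof}
These vertices are $z$ itself, its red neighbours, its neighbours in $G$ and its
neighbours in $R$. Since $\deg_G(z)+\deg_{R'}(z)\leq d$, there are at most
$1+\Delta+d+1=D$ of them. All degrees in $G$ lie between $d-k$ and $d$, and the
first three kinds of vertex are disjoint, so there are at least
$1+(\Delta-\sigma)+(d-k)=D-\sigma-k-1$ of them. The sum of their degrees in $G$
is therefore at most $L$, and at least
\[ (d-k)(D-\sigma-k-1)\geq L-kD-d(\sigma+k+1)\geq L-\eta. \qedhere \]
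\end{proof}

Let $f(G)$ be the number of switchings of $G\in\strata_R$. For
$G\in\strata_R\cup\T$ and any vertices $x,y$, let $b_G(x,y)$ be the number of
arcs $(s,t)$ of $G$ such that $xs$ and $ty$ are both free, and let $Z_G(x,y)$ be
the number such that they are both blocked. Define
\[ \UB=M^2-3M(L-\eta)+3L^2,\qquad \LB=M+2-2L. \]

\begin{lemma}\label{lem:fb}
For all $G\in\strata_R$, $G'\in\T$ and $x,y\in[n]$,
\begin{align*}
M^2-3ML-dM&\leq f(G)\leq\UB,\\
\LB&\leq b_{G'}(x,y)\leq\LB+2\eta+Z_{G'}(x,y).
\end{align*}
\end{lemma}

\begin{proof}
There are $M^2$ choices of arcs $(x,x')$ and $(y',y)$ of $G$. Consider three
defects: $ux$ is blocked, $x'y'$ is blocked, and $yv$ is blocked. Fixing one arc
and applying Lemma~\ref{lem:blocked} to the other, we see that each defect
occurs for between $M(L-\eta)$ and $ML$ choices. Two given defects occur
together for at most $L^2$ choices: one of them involves $u$ or $v$ and leaves
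at most $L$ choices for one arc, and then the other defect leaves at most $L$
for the other arc. Inclusion-exclusion gives $f(G)\leq\UB$. At most $dM$ choices
have $x=y$, so the union bound gives the lower bound on $f(G)$.

To obtain $b_{G'}(x,y)$, start with the $M+2$ arcs $(s,t)$ of $G'$, subtract
those with $xs$ blocked and those with $ty$ blocked, and add back $Z_{G'}(x,y)$.
Each subtracted term lies between $L-\eta$ and $L$.
\end{proof}

In particular,
\begin{equation}\label{eq:half}
\text{if $M\geq8L$ then}\quad f(G)\geq M^2/2\quad\text{and}\quad\LB\geq M/2.
\end{equation}

\subsection{The algorithm and its uniformity}

Write $d_z=d-\deg_{R'}(z)$ for the degree of $z$ in every graph of $\T$, and
define
\[ \mu=\begin{cases} d_ud_v&\text{if $u\neq v$,}\\
                     d_u(d_u-1)&\text{if $u=v$,}\end{cases}
   \qquad\qquad \lambda=\mu\,\LB/\UB. \]
Like $u$, $v$, $\UB$ and $\LB$, these parameters depend on $R$ but not on $G$.

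A \emph{run} of \alg\ generates a random pairing and sets $(G,R)=(G_0,R_0)$. If
$R_0$ has an edge and $G_0$ has fewer than $8L$ arcs, then the run ends in an
\emph{initial rejection}. Otherwise it repeats the following \emph{step} while
$R$ has an edge, and then outputs $G$.
\begin{enumerate}
\item[(i)] Find $uv$ and $R'$ as in Section~\ref{sec:switch}. If $uv$ is usable
then, with probability $\lambda/(1+\lambda)$, put $G'=G+uv$ and go to (iv).
\item[(ii)] Choose a switching $(x,x',y',y)$ of $G$ uniformly at random, and
apply it to obtain $G'$.
\item[(iii)] Reject with probability $1-f(G)/\UB$ (an \emph{f-rejection}).
Failing that, reject with probability $1-\LB/b_{G'}(x,y)$ (a
\emph{b-rejection}).
\item[(iv)] Replace $(G,R)$ by $(G',R')$.
\end{enumerate}
After any rejection, \alg\ begins a new, independent run. Since $M$ increases
during a run, $M\geq8L$ at every step. So the steps are well defined, by
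Lemma~\ref{lem:fb} and~\eqref{eq:half}.

\begin{lemma}\label{lem:uniform}
A run outputs every $d$-factor of $H_n$ with the same probability.
\end{lemma}

\begin{proof}
Condition on a value of $R_0$ which causes no initial rejection. This determines
the whole sequence of multigraphs $R$. We claim that, for each of them, the
probability of reaching $(G,R)$ is the same for all $G\in\strata_R$. For $R_0$
this is Lemma~\ref{lem:start}. Suppose that it holds for $R$, with common value
$q$.

First let $uv$ be unusable, and fix $G'\in\T=\strata_{R'}$. By
Lemma~\ref{lem:bij}, each inverse switching $(x,x',y',y)$ of $G'$ corresponds to
one switching of one graph $G\in\strata_R$. The probability that the run reaches
$(G,R)$, chooses this switching and does not reject it is
\[ q\cdot\frac1{f(G)}\cdot\frac{f(G)}{\UB}\cdot\frac{\LB}{b_{G'}(x,y)}
   =\frac{q\,\LB}{\UB\,b_{G'}(x,y)}. \]
To specify an inverse switching of $G'$, we choose $(x,y)$ in exactly $\mu$
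ways, and then $(x',y')$ in exactly $b_{G'}(x,y)>0$ ways. So $(G',R')$ is
reached with probability $q\mu\LB/\UB=q\lambda$.

If $uv$ is usable then (ii) is entered with probability $1/(1+\lambda)$, so the
same calculation gives $q\lambda/(1+\lambda)$ for every $G'\in\T$. By (i), every
graph $G+uv$ with $G\in\strata_R$ also has probability $q\lambda/(1+\lambda)$.
By~\eqref{eq:split}, the claim holds for $R'$. The lemma follows by taking
$R=\emptyset$ and averaging over $R_0$.
\end{proof}

\subsection{Rejection probability}

\begin{lemma}\label{lem:step}
A step starting from any $G\in\strata_R$ ends in rejection with probability at
most
\[ \varepsilon(R)=20\eta/M+10L^2/M^2. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fb} and~\eqref{eq:half}, the probability of an f-rejection is
at most
\[ \frac{3M\eta+3L^2+dM}{M^2/2}=\frac{6\eta+2d}{M}+\frac{6L^2}{M^2}. \]
Similarly, the probability of a b-rejection is at most
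$2(2\eta+\ex Z_{G'}(x,y))/M$, where the expectation is over a uniformly random
switching of $G$.

A switching only changes pairs within $\{u,x,x',y',y,v\}$, and at most $12d$
arcs of $G'$ have an end in this set. Hence $Z_{G'}(x,y)\leq Z_G(x,y)+12d$. By
Lemma~\ref{lem:blocked}, each arc of $G$ is counted by $Z_G(x,y)$ for at most
$D^2$ pairs $(x,y)$. Each pair $(x,y)$ occurs in at most $d^2$ switchings.
Therefore
\[ \ex Z_G(x,y)\leq\frac{d^2\cdot MD^2}{f(G)}\leq\frac{2L^2}{M}, \]
and the probability of a b-rejection is at most $(4\eta+24d)/M+4L^2/M^2$. Add
the two bounds and use $3d\leq\eta$.
\end{proof}

Put $\xi=(D^2+L\sigma)/n$. The asymptotic hypotheses of Theorems~\ref{thm:main}
and~\ref{thm:approx} are equivalent to $\xi=O(1)$ and $\xi=o(1)$, respectively.
Each implies that $D=O(\sqrt n)$ and $L=O(n)$.

\begin{lemma}\label{lem:run}
Suppose that $\xi=O(1)$. Then a run produces output with probability
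$\Omega(1)$, and ends in rejection with probability $O(\xi)$.
\end{lemma}

\begin{proof}
Condition on a value of $R_0$ with $X\leq dn/2$. For large $n$ we then have
$M\geq dn/2\geq8L$ throughout the run. So there is no initial rejection, and
\[ \varepsilon(R)=O\left(\frac{kD}{dn}+\frac{\sigma}{n}+\frac{D^2}{n^2}\right). \]
Since $k\leq d$ and $\sigma\leq D$, this is $O(D/n)=o(1)$. Since $L=O(n)$, the
last term is $O(D/(dn))$, and so also $\varepsilon(R)=O(k\xi/L)$.

A vertex $z$ plays the role of $u$ in at most $\deg_{R_0}(z)$ steps, and
$k\leq\deg_{R_0}(z)$ in each of them. So the values of $k$ over all steps sum to
at most $X$. (This is the reason for choosing $u$ of maximum degree.) Hence
\[ \sum_R\varepsilon(R)=O(\xi X/L), \]
where the sum is over the steps of the run. By Lemma~\ref{lem:step}, the
conditional probability of output is at least
$\prod_R(1-\varepsilon(R))\geq\exp(-O(\xi X/L))$.

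By Lemma~\ref{lem:moment} and Markov's inequality, with probability at least
$1/2$ we have $X\leq2\,\ex X=O(L)=o(dn)$. This proves the first assertion. For
the second, the probability of rejection is at most
\[ \pr(X>dn/2)+O(\xi\,\ex X/L)=O(D/n+\xi)=O(\xi). \qedhere \]
\end{proof}

\section{Time complexity and distance from uniform}\label{sec:time}

Because the vertices of a switching are allowed to coincide, the counts needed
in (iii) are numbers of walks. They can be recomputed from scratch at each step.

\begin{lemma}\label{lem:time}
If $L=O(n)$ then a run of \alg\ takes expected time $O(dD^2n)$.
\end{lemma}

\begin{proof}
Generating the pairing and finding $R_0$ takes time $O(Dn)$. In each step, time
$O(Dn)$ suffices to find $uv$, to list the arcs of $G$, and to list the blocked
pairs at every vertex. For (ii), draw pairs of arcs until they form a switching.
By~\eqref{eq:half}, this takes at most two trials in expectation.

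Let $A$ be the adjacency matrix of $G$, and let $B$ and $C$ be the $0$-$1$
matrices of free and blocked pairs. Then $B+C$ is the all-ones matrix, while $A$
and $C$ have at most $D$ ones in each row. So a vector can be multiplied by $A$
or $B$ in time $O(Dn)$. Writing $A'$ and $B'$ for the corresponding matrices of
$G'$, we have
\[ b_{G'}(x,y)=(B'A'B')_{xy},\qquad f(G)=(BABAB)_{uv}\quad\text{if $u\neq v$}. \]
If $u=v$ then we must subtract $\sum_xB_{ux}(ABA)_{xx}$ from the second
expression. Each entry
\[ (ABA)_{xx}=\deg_G(x)^2-\sum_{s,t\in N_G(x)}C_{st} \]
is found in time $O(dD)$, by marking the neighbours of $x$ and scanning their
lists of blocked pairs.

Thus a step takes expected time $O(Dn)$, or $O(dDn)$ if $uv$ is a loop. By
Lemma~\ref{lem:moment}, in expectation there are $O(dD)$ steps, of which at most
$d$ involve loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
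If $H_n$ has a $d$-factor then $R_0=\emptyset$ with positive probability. So
\alg\ terminates with probability one, and its output is uniform by
Lemma~\ref{lem:uniform}. If $\xi=O(1)$ then, by Lemma~\ref{lem:run}, a run
produces a $d$-factor with probability $\Omega(1)$. In particular, one exists
for large $n$. The expected total time is the expected time of a run divided by
this probability, which is $O(dD^2n)$ by Lemma~\ref{lem:time}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GG}]
In (a) we have $\sigma=0$. In (b) we have $\sigma\leq\Delta$ and
$d^2+\Delta^2\leq(d+\Delta)d\Delta$. So Theorem~\ref{thm:main} applies in both
cases, and gives both bounds on the expected time. The remaining bound in (a)
follows from Markov's inequality, since
\[ (d+\Delta)^4n+d^3n\log n\ \geq\ 2\sqrt{d\log n}\cdot d(d+\Delta)^2n.
   \qedhere \]
\end{proof}

Finally, define \algstar\ to be \alg\ with substep (iii) omitted.

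\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Give the two algorithms the same first pairing, and the same random choices in
(i) and (ii). If the first run of \alg\ has no rejection then their outputs
agree. By Lemma~\ref{lem:run}, the total variation distance is $O(\xi)=o(1)$,
and \algstar\ needs $O(1)$ runs in expectation.

In each run, $G_0$ and $R_0$ are found in time $O(dn)$. Store $G$ and $R$ as
adjacency lists, and also keep the edges of $G$ in an array. The successive
vertices $u$ are found in total time $O(dn)$ by making one pass through $[n]$
for each $k=d,d-1,\ldots,1$. Finding $v$, drawing and testing a pair of arcs,
and updating $G$ and $R$ each take time $O(d)$. By~\eqref{eq:half} and
Lemma~\ref{lem:moment}, a run takes expected time $O(dn+dL)=O(dn)$.
\end{proof}

\end{document}
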